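# A short proof of the sharp Plünnecke–Ruzsa inequality for anti-blocking bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manui, Ndiaye and Zvavitch found the best constant in the inequality $|A|^{m-1}|A\pm B_1\pm\dots\pm B_m|\le \zeta_{n,m}\prod_i|A-B_i|$ for anti-blocking bodies. We give a short proof of their theorem, for all signs and including the optimality of the constant. The only geometric theorem quoted is the Brunn–Minkowski inequality, and it is used once.

## 1. Introduction

A *convex body* is a nonempty compact convex set. A set $M\subset\mathbb R^n_+$ is a *down-set* if $x\in M$ and $0\le x'\le x$ (coordinatewise) imply $x'\in M$. The projection of a down-set onto a coordinate subspace equals its section by that subspace. An *anti-blocking body* is a convex body that is a down-set.

We write $|K|$ for volume in the ambient space. For $I\subset[n]=\{1,\dots,n\}$, let $P_I$ be the projection onto $\mathbb R^I$, and let $|K|_I$ be the $\#I$-dimensional volume of $P_IK$, with $|K|_\emptyset=1$. For integers $k_1,\dots,k_m\ge0$ with $N:=n-\sum_i k_i\ge 0$, put

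$$
d(k_1,\dots,k_m)=\binom nN^{1-m}\prod_{i=1}^m\binom{n-k_i}{N},\qquad \zeta_{n,m}=\max_{k_1,\dots,k_m} d(k_1,\dots,k_m).
$$

**Theorem** (Manui–Ndiaye–Zvavitch [MNZ, Theorem 9 and Corollary 10]). *For all anti-blocking bodies $A,B_1,\dots,B_m\subset\mathbb R^n_+$ and every choice of signs,*

$$
|A|^{m-1}\,|A\pm B_1\pm\dots\pm B_m|\le\zeta_{n,m}\prod_{i=1}^m|A-B_i| .
$$

*For every choice of signs, the constant is best possible.*

### Earlier work

For general convex bodies, with plus signs throughout, inequalities of this type were proved by Bobkov and Madiman [BM], Fradelizi, Madiman and Zvavitch [FMZ], and Ndiaye [N]. Their upper bounds do not match the lower bounds in general dimension.

The only proof of the Theorem that I know is the one in [MNZ]. It compares two sums over coordinate subspaces term by term. I keep that comparison, which takes three lines. The work lies in the two estimates that precede it.

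1. **An upper bound for the volume of a sum.** In [MNZ] this is proved by induction on the number of bodies, from the reverse Kleitman inequality $|A+B|\le|A-B|$ of Artstein-Avidan, Sadovsky and Sanyal [ASS]. That inequality needs either a theorem of Bollobás, Leader and Radcliffe [BLR] or $n$ successive symmetrizations.

2. **The sharp local Loomis–Whitney inequality.** This is in [AAGJV] for $m=2$, and in [ABBC] and [MNZ] in general. The proof in [MNZ], following [BGL], applies the Bollobás–Thomason inequality to every fibre. It then uses Hölder's inequality across the fibres, the Brunn–Minkowski inequality, and Berwald's theorem [Be] on concave functions of several variables.

### What is new

Both estimates are given direct proofs.

1. The volume of a linear image of a convex body is subadditive in each row of the matrix, because width is subadditive. So the volume of a Minkowski sum can be expanded like a determinant (Lemma 1). This treats all summands and all signs at once, with no symmetrization. The bound holds for *arbitrary* convex bodies, which appears to be new. The reverse Kleitman inequality becomes a special case instead of an input.

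2. The local Loomis–Whitney inequality is the *ordinary* Loomis–Whitney inequality for one explicit down-set (Lemma 2). The fibrewise argument and Berwald's theorem are replaced by the fact that a concave function of one variable that vanishes at $0$ changes sign at most once on $t>0$.

The devices themselves are classical. The subadditivity is a form of the convexity of volume along shadow systems [Sh]. The down-set is a dilate of one of Ball's bodies [Ba]. The sign-change argument is the usual one behind Berwald-type moment inequalities and inclusions such as those in [GZ].

Sections 2–4 contain the whole proof, including a proof of the Loomis–Whitney inequality. Section 5 is not needed for the Theorem. It derives the other sharp volume inequalities of [MNZ] from the same lemmas.

## 2. Expanding a Minkowski sum

**Lemma 1.** *For arbitrary convex bodies $K_0,\dots,K_m\subset\mathbb R^n$,*

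$$
|K_0+\dots+K_m|\le\sum_{I_0\sqcup\dots\sqcup I_m=[n]}\ \prod_{i=0}^m|K_i|_{I_i}, \tag{1}
$$

*where the parts $I_i$ may be empty.*

*Proof.* Let $C=K_0\times\dots\times K_m$. For linear forms $u_1,\dots,u_n$ on $(\mathbb R^n)^{m+1}$, let $F(u_1,\dots,u_n)$ be the volume of the image of $C$ under the map $(u_1,\dots,u_n)$. By Fubini's theorem,

$$
F(u_1,\dots,u_n)=\int\Big(\max_{C_z}u_1-\min_{C_z}u_1\Big)\,dz ,
$$

where the integral is over those $z\in\mathbb R^{n-1}$ for which the convex set $C_z=C\cap\{(u_2,\dots,u_n)=z\}$ is nonempty. Hence $F$ is subadditive in $u_1$, and by symmetry in every argument.

Let $x_{ij}$ be the $j$-th coordinate on the $i$-th factor. Then

$$
|K_0+\dots+K_m|=F\Big(\sum_i x_{i1},\dots,\sum_i x_{in}\Big)\le\sum_{i_1,\dots,i_n}F(x_{i_11},\dots,x_{i_nn}).
$$

Each term on the right is the volume of a coordinate projection of the product $C$. It equals $\prod_i|K_i|_{I_i}$, where $I_i=\{j:i_j=i\}$. ∎

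Now let $A,B$ be anti-blocking, and let $z^+,z^-$ denote the positive and negative parts of a vector $z$. If $z=a-b$ with $a,b\ge0$, then $z^+\le a$ and $z^-\le b$. So $z\in A-B$ if and only if $z^+\in A$ and $z^-\in B$. Summing over orthants gives the known formula [CFS, ASS]

$$
|A-B|=\sum_{I\subset[n]}|A|_{I^c}\,|B|_I . \tag{2}
$$

## 3. The projection inequality

We use the Brunn–Minkowski inequality [Sc, §7.1] in Brunn's form: if $K\subset\mathbb R^k\times\mathbb R^N$ is a convex body and $N\ge1$, then $x\mapsto|\{y:(x,y)\in K\}|^{1/N}$ is concave on the projection of $K$ onto $\mathbb R^k$. We also use the beta integral

$$
j\int_0^1(1-t)^Nt^{j-1}\,dt=\binom{N+j}{N}^{-1}\qquad(j\ge1). \tag{3}
$$

**Lemma 2.** *Let $A$ be anti-blocking with $|A|>0$. Let $[n]=R\sqcup S$, with $k=\#R\ge1$ and $N=\#S$. There is a bounded Borel down-set $M\subset\mathbb R^R_+$ such that*

$$
|M|_T\le\binom{N+\#T}{N}\frac{|A|_{S\cup T}}{|A|_S}\quad\text{for all }T\subset R,\qquad\text{with equality for }T=R.
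$$

*Proof.* If $N=0$, take $M=A$. Otherwise, for $x\in\mathbb R^R_+$ and $1\le j\le k$, define

$$
g(x)=\frac{|\{y\in\mathbb R^S:(x,y)\in A\}|}{|A|_S},\qquad
M_j=\Big\{x\in\mathbb R^R_+:\int_0^\infty\big[g(tx)-(1-t)_+^N\big]\,t^{j-1}dt>0\Big\}.
$$

The function $g$ has bounded support, is non-increasing in each coordinate, and satisfies $g(0)=1$. In particular, each $M_j$ is a Borel down-set containing $0$. We show that $M=M_k$ works.

*Volumes.* By (3), for a unit vector $\theta\ge0$ and $r>0$,

$$
r\theta\in M_j\iff \frac{r^j}{j}<\binom{N+j}N\int_0^\infty g(t\theta)\,t^{j-1}dt .
$$

So $M_j$ is bounded. If $\#T=j$, polar coordinates in $\mathbb R^T$ give

$$
|M_j|_T=\binom{N+j}{N}\int_{\mathbb R^T_+}g=\binom{N+j}N\frac{|A|_{S\cup T}}{|A|_S}.
$$

The case $T=\emptyset$ of the lemma is trivial, so it remains to prove that $M_k\subset M_j$.

*Inclusion.* Let $0\ne x\in M_k$, and put $D(t)=g(tx)-(1-t)_+^N$. Suppose $D(t_0)>0$. By Brunn's theorem, $g(tx)^{1/N}-(1-t)_+$ is concave on $[0,t_0]$. It vanishes at $0$ and is positive at $t_0$, so $D>0$ on $(0,t_0]$.

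Such a $t_0$ exists because $x\in M_k$, and $D$ vanishes for large $t$. Hence there is $\tau\in(0,\infty)$ with $D>0$ on $(0,\tau)$ and $D\le0$ on $(\tau,\infty)$. Comparing integrands,

$$
\int_0^\infty D(t)\,(t/\tau)^{j-1}dt\ \ge\ \int_0^\infty D(t)\,(t/\tau)^{k-1}dt>0 .
$$

Thus $x\in M_j$. ∎

The next lemma is the classical inequality of Loomis–Whitney [LW] and Bollobás–Thomason [BT]. The Theorem needs only $\lambda=1$. For completeness I include the known factorization proof (compare [ABBC]).

**Lemma 3.** *Let $M\subset\mathbb R^R_+$ be a bounded Borel down-set with $|M|>0$. If each element of $R$ lies in exactly $\lambda$ of the sets $I_1,\dots,I_m\subset R$, then $|M|^{m-\lambda}\le\prod_i|M|_{R\setminus I_i}$.*

*Proof.* Take $R=[k]$. Let $s_j=\int\mathbf 1_M\,dx_{j+1}\cdots dx_k$, and let $\phi_j=s_j/s_{j-1}$, with value $0$ where $s_{j-1}=0$. Then $\phi_j$ depends only on $x_1,\dots,x_j$, and $\int\phi_j\,dx_j\le1$. Also $\phi_1\cdots\phi_k=1/|M|$ almost everywhere on $M$.

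Put $\phi_I=\prod_{j\in I}\phi_j$. Integrating out the variables $x_j$, $j\in I$, in decreasing order of $j$ gives $\int_M\phi_I\le|M|_{R\setminus I}$. By Hölder's inequality,

$$
|M|^{m-\lambda}=\Big(\int_M\prod_i\phi_{I_i}^{1/m}\Big)^m\le\prod_i\int_M\phi_{I_i}\le\prod_i|M|_{R\setminus I_i}.\qquad∎
$$

Let $I_1,\dots,I_m\subset[n]$ be disjoint, of sizes $k_1,\dots,k_m$. Let $R$ be their union and $S=R^c$. Lemma 3, applied to the set $M$ of Lemma 2, gives

$$
\left(\binom nN\frac{|A|}{|A|_S}\right)^{m-1}\le\ \prod_{i=1}^m\binom{n-k_i}{N}\frac{|A|_{I_i^c}}{|A|_S},
$$

that is,

$$
|A|^{m-1}|A|_S\le d(k_1,\dots,k_m)\prod_{i=1}^m|A|_{I_i^c}. \tag{4}
$$

In the cases excluded from Lemma 2, namely $R=\emptyset$ or $|A|=0$, inequality (4) is trivial.

## 4. Proof of the Theorem

**The inequality.** Note that $|-B|_I=|B|_I$. Apply (1), then (4), then drop the disjointness condition and use (2). With $S=(I_1\cup\dots\cup I_m)^c$,

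$$
\begin{aligned}
|A|^{m-1}|A\pm B_1\pm\dots\pm B_m|
&\le\sum_{I_1,\dots,I_m\text{ disjoint}}|A|^{m-1}|A|_S\prod_i|B_i|_{I_i}\\
&\le\zeta_{n,m}\sum_{I_1,\dots,I_m\text{ disjoint}}\ \prod_i|A|_{I_i^c}|B_i|_{I_i}\\
&\le\zeta_{n,m}\prod_i\sum_{I\subset[n]}|A|_{I^c}|B_i|_I=\zeta_{n,m}\prod_i|A-B_i| .
\end{aligned}
$$

**Optimality.** We use the extremal body of [MNZ] and a limit as in [FMZ, N]. Choose disjoint sets $I_i$ whose sizes $k_i$ maximize $d$, and define $R,S,N$ as above. Let

$$
A=\{(x,y)\in\mathbb R^R_+\times\mathbb R^S_+:\|x\|_\infty+\|y\|_\infty\le1\},\qquad B_i=[0,t]^{I_i}\times\{0\}^{I_i^c}. \tag{5}
$$

By (3), $|A|_{S\cup T}=\binom{N+\#T}{N}^{-1}$ for $T\subset R$. So (4) is an equality for this $A$.

For any signs, $A\pm B_1\pm\dots\pm B_m$ contains a translate of $[0,t]^R\times P_SA$, which has volume $t^{\sum k_i}|A|_S$. By (2), $|A-B_i|=(1+o(1))\,t^{k_i}|A|_{I_i^c}$ as $t\to\infty$. Therefore

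$$
\liminf_{t\to\infty}\frac{|A|^{m-1}|A\pm B_1\pm\dots\pm B_m|}{\prod_i|A-B_i|}\ge\frac{|A|^{m-1}|A|_S}{\prod_i|A|_{I_i^c}}=\zeta_{n,m}.
$$

To obtain full-dimensional examples, replace $\{0\}$ by $[0,\varepsilon]$ in (5) and let $\varepsilon\to0$ first. ∎

## 5. The companion inequalities

This section recovers the other main results of [MNZ] for Lebesgue measure. The extension to product measures in [MNZ, §6] is not treated here.

### 5.1 Uniform covers and arbitrary convex bodies

*Let $K\subset\mathbb R^n$ be any convex body with $|K|>0$, and let $[n]=R\sqcup S$ with $R\neq\emptyset$ and $N=\#S$. If $I_1,\dots,I_m\subset R$ cover each element of $R$ exactly $\lambda$ times, then* ([ABBC], [MNZ, Theorem 4])

$$
|K|^{m-\lambda}|K|_S^\lambda\le\binom nN^{\lambda-m}\prod_i\binom{n-\#I_i}{N}|K|_{I_i^c}.
$$

*Equality holds for the body $A$ in (5).*

*Proof.* The proof of Lemma 2 uses only that the body is convex and that its slices parallel to $\mathbb R^R$ are down-sets. For such bodies the claim follows from Lemmas 2 and 3.

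The standard shaking operation reduces the general case to this one. For each $j\in R$ in turn, slide every chord of $K$ parallel to $e_j$ along its line until it starts at $x_j=0$. This preserves convexity and volume. It leaves $P_IK$ unchanged when $j\notin I$, and in particular for $I=S$. When $j\in I$ it does not increase $|K|_I$, because each $e_j$-chord of the new projection has the length of the longest $e_j$-chord of $K$ over it. Finally, the body stays down-closed in the directions already treated, because chord lengths are non-increasing in those directions.

The equality statement follows from the volumes computed after (5). ∎

### 5.2 Firey sums

Let $1\le p\le\infty$ and $1/p+1/q=1$. The Firey sum $K_0\oplus_p\dots\oplus_pK_m$ of convex bodies containing $0$ has support function $\|(h_{K_0},\dots,h_{K_m})\|_p$. Put

$$
\gamma_j=\Gamma(1+j/q),\qquad v_I(K)=\gamma_{\#I}|K|_I,\qquad v=v_{[n]},\qquad d_p=d\cdot\frac{\gamma_N\,\gamma_n^{m-1}}{\prod_i\gamma_{n-k_i}} .
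$$

For convex bodies $K_i\subset\mathbb R^{n_i}$ containing $0$, consider the convex body

$$
C(K_0,\dots,K_m)=\{(t_0x_0,\dots,t_mx_m):x_i\in K_i,\ t_i\ge0,\ \|t\|_q\le1\}.
$$

For $q=\infty$ it is the product. For $q<\infty$, the $q$-th power of its gauge is $\sum_i\|x_i\|_{K_i}^q$. Since $\int_{\mathbb R^j}e^{-\|x\|_L^q}dx=\gamma_j|L|$, in both cases

$$
\gamma_{n_0+\dots+n_m}\,|C(K_0,\dots,K_m)|=\prod_i\gamma_{n_i}|K_i|. \tag{6}
$$

When all $n_i=n$, comparing support functions shows that the Firey sum is the image of $C(K_0,\dots,K_m)$ under addition. The coordinate projections of this body are the bodies $C(P_{I_0}K_0,\dots,P_{I_m}K_m)$. So the proof of Lemma 1, with this body in place of the product, gives

$$
v(K_0\oplus_p\dots\oplus_pK_m)\le\sum_{I_0\sqcup\dots\sqcup I_m=[n]}\prod_iv_{I_i}(K_i). \tag{1$'$}
$$

For anti-blocking $A,B$, the argument for (2) shows that the parts of $A\oplus_p-B$ in the orthants are reflected copies of the bodies $C(P_{I^c}A,P_IB)$. Hence

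$$
v(A\oplus_p-B)=\sum_Iv_{I^c}(A)\,v_I(B). \tag{2$'$}
$$

Inequality (4) can be rewritten as

$$
v(A)^{m-1}v_S(A)\le d_p(k_1,\dots,k_m)\prod_iv_{I_i^c}(A). \tag{4$'$}
$$

**Plünnecke–Ruzsa** [MNZ, Theorem 20 and Remark 21]. *The Theorem holds for Firey sums, with best constant $\max d_p$.*

The three-line computation of Section 4 applies unchanged, using (1′), (4′) and (2′). For optimality, take the bodies (5). The signed Firey sum contains the Firey sum of $P_SA,\pm B_1,\dots,\pm B_m$. These lie in complementary coordinate subspaces, so by (6) the value of $v$ is at least $v_S(A)\prod_iv_{I_i}(B_i)$. Also $v(A\oplus_p-B_i)=(1+o(1))\,v_{I_i^c}(A)\,v_{I_i}(B_i)$, and (4′) is an equality. ∎

**The Milman-type inequality** [MNZ, Theorems 12 and 16]. *Let $A,B$ be anti-blocking bodies of positive volume, let $L=A\oplus_p-B$, and let $J\subsetneq[n]$. Then*

$$
\frac{|A|}{|A|_J}+\frac{|B|}{|B|_J}\le\nu\,\frac{|L|}{|L|_J},\qquad \nu=\max_{0\le l\le\#J}d_p(n-\#J,\,l),
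$$

*and $\nu$ is best possible.*

This deduction follows [MNZ]. We may replace volumes by $v$ throughout. Apply (2′) in $\mathbb R^J$, and then (4′) to each pair $(J^c,I)$:

$$
\frac{v(A)}{v_J(A)}\,v_J(L)=\sum_{I\subset J}\frac{v(A)\,v_{J\setminus I}(A)}{v_J(A)}\,v_I(B)\le\nu\sum_{I\subset J}v_{I^c}(A)\,v_I(B).
$$

Exchanging $A$ and $B$ bounds $v(B)v_J(L)/v_J(B)$ by the same expression, summed over $I\supset J^c$ instead. No $I$ occurs in both sums, so by (2′) the two bounds add up to at most $\nu\,v(L)$.

For optimality, choose $I\subset J$ of a maximizing size. Take $A$ from (5) with $S=J\setminus I$, and take $B=[0,t]^I\times[0,\varepsilon]^{I^c}$. As $\varepsilon\to0$ and then $t\to\infty$,

$$
\frac{v(L)}{v_J(L)}\to\frac{v_{I^c}(A)}{v_{J\setminus I}(A)}=\frac1\nu\,\frac{v(A)}{v_J(A)}.\qquad∎
$$

**Rogers–Shephard** [MNZ, Lemma 23]. *Let $K$ be a locally anti-blocking convex body, that is, $P_IK\subset K$ for all $I$. Then*

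$$
|K\oplus_p-K|\le\sum_{j=0}^n\binom nj^2\frac{\gamma_j\gamma_{n-j}}{\gamma_n}\,|K|,
$$

*with equality for $K=\operatorname{conv}\{0,e_1,\dots,e_n\}$.*

The body $K$ contains $\operatorname{conv}(P_IK\cup P_{I^c}K)$. By (6) with $q=1$, this gives $|K|_I|K|_{I^c}\le\binom n{\#I}|K|$. Now apply (1′). For the simplex, $|K|_I=1/(\#I)!$, and (2′) gives equality. ∎

Kotrbatý and Mouamine [KM] have proved this last inequality for all convex bodies containing the origin.
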